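# Probing Lee-Yang zeros of non-commuting quantum systems with a universal pulse

Claude

*Autonomous unpublished manuscript*

**The zeros of the partition function at complex field govern equilibrium phase transitions [1]. Wei and Liu found that they can be observed as zeros in the coherence of a probe spin [2], and experiments have confirmed this [3,4]. The correspondence, however, requires the coupling to the probe to commute with the Hamiltonian of the system, and it fails even for one spin in a transverse field. Here we show that shaping the coupling in time removes this restriction. After a pulse proportional to $(e^{2\pi|t|/\beta}-1)^{-1/2}$, where $\beta$ is the inverse temperature, the probe coherence equals the normalized partition function at complex field, exactly and for every finite quantum system. The pulse does not depend on the Hamiltonian, and no postselection or additional loss of signal is involved. We prove that no other waveform has this property. The time needed to reach accuracy $\epsilon$ grows as $(\beta/\pi)\ln(1/\epsilon)$, which is optimal for pulses of bounded area. The result follows from an exact inverse Wick rotation, which also turns imaginary-time correlation functions of any order into averages of real-time probe signals.**

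Consider a system (the bath) with Hamiltonian $H(h)=H_0-hM$, where $H_0$ and $M$ are arbitrary Hermitian operators on a finite-dimensional Hilbert space. Its partition function is $Z(\beta,h)=\mathrm{Tr}\,e^{-\beta H(h)}$, with $\hbar=k_B=1$. For a real field we write $H=H(h)$ and $\rho=e^{-\beta H}/Z(\beta,h)$. The Lee-Yang zeros are the zeros of

$$Z(\beta,h+i\theta/\beta)=\mathrm{Tr}\,e^{-\beta H+i\theta M}.$$

If $[H,M]=0$, the exponential factorizes into a Boltzmann weight and a unitary operator, and a probe spin coupled to $M$ measures the thermal average of that unitary. This is the mechanism of ref. [2]. It underlies the nuclear magnetic resonance [3] and trapped-ion [4] experiments, the proposal to probe edge singularities [5], and recent circuit simulations [6].

The non-commuting case includes the transverse-field Ising model and any system whose order parameter is not conserved. Wei, Chen, Po and Liu [7] treated it by introducing modified, model-dependent Hamiltonians and couplings, and noted that these are non-trivial to realize. Later work [4,6] refers to their construction and demonstrates the commuting case. The generating function $\langle e^{i\theta M}\rangle$ and its zeros are useful in their own right [8,9], but this function is in general not the partition function. Non-Hermitian Yang-Lee Hamiltonians can also be simulated through postselection [10] or engineered dissipation [11]. Those schemes build a new dynamical system, whereas our aim is to probe a given system in equilibrium.

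We keep the bath, its thermal state and the coupling operator of ref. [2], and let only the coupling strength vary. The total Hamiltonian is

$$H-\theta f(t)\,\sigma_z\otimes M, \tag{1}$$

where $\sigma_z$ acts on the probe, $\theta$ is a real amplitude and $f$ is a real integrable waveform. The probe starts in $|\uparrow\rangle+|\downarrow\rangle$ and the bath in $\rho$. The final coherence of the probe, divided by its initial value, is

$$L(\theta)=\mathrm{Tr}\big[\rho\,U_-^\dagger U_+\big],\qquad U_\pm=\mathcal T\exp\Big(\pm i\theta\int f(t)M(t)\,dt\Big). \tag{2}$$

Here $\mathcal T$ denotes time ordering and $A(t)=e^{iHt}Ae^{-iHt}$ for any bath operator $A$. We choose the waveform

$$f_\beta(t)=\frac{1}{\beta\sqrt{e^{2\pi|t|/\beta}-1}}\quad(t<0),\qquad f_\beta(t)=0\quad(t>0). \tag{3}$$

It rises exponentially, ends in an integrable peak, and has area $1/2$. Our main result, proved in Methods, is that *with $f=f_\beta$, for every $H$, $M$, $\beta>0$ and real $\theta$,*

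$$L(\theta)=\frac{\mathrm{Tr}\,e^{-\beta H+i\theta M}}{\mathrm{Tr}\,e^{-\beta H}}=\frac{Z(\beta,h+i\theta/\beta)}{Z(\beta,h)}. \tag{4}$$

The coherence zeros are therefore the Lee-Yang zeros with real part $h$, with the same multiplicities. Scanning $h$ and $\theta$ covers the whole complex plane. The experimenter needs to know the temperature but nothing about $H_0$. When $[H,M]=0$ only the pulse area matters, and equation (4) reduces to the result of ref. [2].

The consequences are simplest for quantum ferromagnets,

$$H_0=-\sum_{i<j}\sum_{a=x,y,z}J^a_{ij}\sigma^a_i\sigma^a_j-\Gamma\sum_j\sigma^x_j,\qquad M=\sum_j\sigma_j^z,$$

with $J^z_{ij}\ge|J^x_{ij}|,|J^y_{ij}|$. Suzuki and Fisher proved that all zeros in $h$ of these models are imaginary [12]. A single scan of $\theta$ at $h=0$ thus meets all of them. Since $Z$ is an even entire function of $h$ of exponential type, the positive coherence zeros $\theta_n$ determine it through Hadamard's factorization:

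$$\frac{Z(\beta,h)}{Z(\beta,0)}=\prod_n\Big(1+\frac{\beta^2h^2}{\theta_n^2}\Big).$$

Equation (4) holds at every system size. Any singularity of the free energy at imaginary field in the thermodynamic limit, including a Yang-Lee edge, is therefore inherited by the logarithm of the coherence per spin. A critical pulse amplitude takes the place of the sudden-death time of ref. [2].

A bath of one spin, with $H=-\Delta\sigma^x$ and $M=\sigma^z$, shows why shaping is needed. A constant coupling $\lambda$ applied for a time $t$ gives

$$L=1-\frac{2\lambda^2}{\lambda^2+\Delta^2}\sin^2\big(t\sqrt{\lambda^2+\Delta^2}\big).$$

This is independent of temperature and has no zero at all when $|\lambda|<|\Delta|$. An instantaneous kick gives $\cos\theta$, whose zeros do not depend on $\Delta$. The pulse (3) gives

$$L(\theta)=\frac{\cosh\sqrt{\beta^2\Delta^2-\theta^2}}{\cosh\beta\Delta},$$

which vanishes at the true Lee-Yang zeros, $\theta_n^2=\beta^2\Delta^2+(n-\tfrac12)^2\pi^2$.

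We next ask whether another waveform could serve. It cannot. *If a real integrable $f$ satisfies equation (4) for all $\theta$ and all two-level baths at a given $\beta$, then $f(t)=f_\beta(t-t_0)$ almost everywhere, for some $t_0$.* Waveforms of either sign are allowed, so the statement covers dynamical decoupling by ideal $\pi$ pulses on the probe. The second order in $\theta$ fixes only the power spectrum,

$$|\hat f(\omega)|^2=\frac{\tanh(\beta\omega/2)}{2\beta\omega}, \tag{5}$$

which is, up to a constant, the kernel of Hastings' quantum belief propagation [13]. The higher orders fix the phase. For example, the time-reversed pulse has the same spectrum but does not satisfy equation (4).

The infinite tail and the peak are thus unavoidable for an exact result, but both can be cut at a controlled cost. Start the pulse at $t=-\tau$, and replace it on $(-\delta,0)$ by its mean value, with $\delta<\tau$. The coupling then never exceeds $|\theta|/\sqrt{\beta\delta}$, and the error in equation (4) is at most

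$$|\theta|\,\|M\|\,e^{-\pi\tau/\beta}+2|\theta|\,\big\|[H,M]\big\|\,\delta^{3/2}\beta^{-1/2}. \tag{6}$$

For $N$ spins with local interactions both norms are $O(N)$, so the duration grows only logarithmically with $N$. The exponent is optimal. *If a waveform $f$ of duration $\tau$ has error at most $\epsilon|\theta|\|M\|$ for all $\theta$ and all two-level baths, then*

$$\epsilon\ \ge\ \frac{e^{-\pi}}{\pi\alpha}\,e^{-\pi\tau/\beta},\qquad \alpha=\max\Big(1,\,2\int|f|\,dt\Big). \tag{7}$$

In a quantum simulator the overall scale of $H$ can often be tuned, and the peak then disappears altogether. Changing the time variable in equations (1) and (3) shows that

$$\tanh\frac{\pi|t|}{\beta}\;H-\frac{\theta}{\beta}\,\mathrm{sech}\frac{\pi t}{\beta}\;\sigma_z\otimes M,\qquad t<0, \tag{8}$$

also produces equation (4) exactly, with bounded controls. For a single spin, these are the controls of the solvable Allen-Eberly model [14]. Related tanh and sech sweeps have been solved by monodromy methods [15]. Equation (4) requires no solvability of the bath.

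We finally turn to the identity behind these results. Take arbitrary bath operators $A_1,\dots,A_n$ and numbers $0\le s_1<\dots<s_n<1$. Their imaginary-time (Matsubara) correlation function is

$$C=\frac1Z\,\mathrm{Tr}\big[e^{-\beta(1+s_1-s_n)H}A_n\,e^{-\beta(s_n-s_{n-1})H}A_{n-1}\cdots e^{-\beta(s_2-s_1)H}A_1\big].$$

Define

$$t_\beta(s)=\frac\beta\pi\ln|\sin\pi s|.$$

As $s$ goes from 0 to 1, this function runs from $-\infty$ to 0 and back, tracing the Keldysh contour. *Then*

$$C=\int_0^1dr\ \mathrm{Tr}\Big[\rho\ \mathcal P\prod_{j=1}^nA_j\big(t_\beta(s_j-r)\big)\Big], \tag{9}$$

*where $\mathcal P$ orders the factors so that $(s_j-r)\bmod 1$ increases from right to left.*

The Matsubara and Keldysh formalisms are usually related by analytic continuation, which becomes intricate for many-point functions [16]. Equation (9) is an ordinary average over one uniform random number, at every order $n$. For $n=2$ it is the familiar Poisson formula for a strip. The proof uses complex interpolation, as do the multivariate trace inequalities of Sutter, Berta and Tomamichel [17], together with the conjugate function of an arc, as in Stein and Weiss [18]. Non-unitary propagators have also been written as averages of unitary ones by An, Liu and Lin [19]. The essential feature of equation (9) is that the Gibbs weight stays intact and the contour folds only once, so the bath never has to evolve backwards.

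For unitary $A_j$, the integrand of equation (9) is itself a probe coherence. At the time $t_\beta(s_j-r)$, one applies $A_j$ conditioned on $|\uparrow\rangle$ if $(s_j-r)\bmod1<1/2$, and $A_j^\dagger$ conditioned on $|\downarrow\rangle$ otherwise. Drawing a new $r$ for each run estimates $C$ to additive error $\epsilon$ in $O(\epsilon^{-2})$ runs, whatever the order, the temperature and the size of the bath. Scoring as zero the draws that need a time earlier than $-\tau$ changes the mean by at most $ne^{-\pi\tau/\beta}$.

The scheme shares the limitations of the commuting case. The bath must be prepared in equilibrium and remain isolated during the pulse. Resolving a coherence $L$ takes of order $|L|^{-2}$ runs, which can be exponentially many in a large bath when $\theta$ is of order one. Equation (4) shows that non-commutativity brings no further loss of signal, so the Lee-Yang zeros of any finite quantum system can be read from one probe spin.

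## METHODS

**Proof of equation (9).** Put $s_{n+1}=s_1+1$. For $w$ in the open unit disc, define

$$z_j(w)=\beta\int_{s_j}^{s_{j+1}}\frac{1+we^{2\pi is}}{1-we^{2\pi is}}\,ds=\beta(s_{j+1}-s_j)+\frac{i\beta}{\pi}\Big[\ln(1-we^{2\pi is})\Big]_{s=s_j}^{s=s_{j+1}}$$

and

$$G(w)=\frac1Z\,\mathrm{Tr}\big[e^{-z_nH}A_n\cdots e^{-z_1H}A_1\big].$$

The real part of the integrand is the Poisson kernel, so $0\le\mathrm{Re}\,z_j\le\beta$. Hence $G$ is bounded and holomorphic, and $G(0)=C$.

Let $w$ approach $e^{-2\pi ir}$ radially, with $r$ different from every $s_j$ modulo 1. Write $t_j=t_\beta(s_j-r)$, so that $t_{n+1}=t_1$. The Poisson integral tends to the indicator function of the arc, and the explicit formula gives the imaginary part:

$$z_j\to\beta\,\mathbf 1\big[r\in(s_j,s_{j+1})\bmod1\big]+i(t_{j+1}-t_j).$$

The imaginary parts turn each $A_j$ into $A_j(t_j)$. The real parts leave a single factor $e^{-\beta H}$, in the arc $(s_k,s_{k+1})$ that contains $r$. By cyclicity of the trace,

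$$G\to\mathrm{Tr}\big[\rho\,A_k(t_k)\cdots A_1(t_1)\,A_n(t_n)\cdots A_{k+1}(t_{k+1})\big].$$

This is the integrand of equation (9). The mean value property on circles $|w|<1$, followed by dominated convergence, completes the proof.

**Proof of equations (4) and (8).** The Duhamel expansion reads

$$\frac1Z\mathrm{Tr}\,e^{-\beta H+i\theta M}=\sum_{n\ge0}(i\theta)^n\int_{0<s_1<\dots<s_n<1}C\ d^ns,$$

with every $A_j$ equal to $M$. Insert equation (9). Its integrand is now symmetric in the $s_j$ and bounded by $\|M\|^n$, so the ordered integral equals $1/n!$ times the integral over $[0,1]^n$. The shift $s_j\to(s_j-r)\bmod1$ preserves the measure on this cube and removes all dependence on $r$. Summing the absolutely convergent series gives

$$\frac1Z\mathrm{Tr}\,e^{-\beta H+i\theta M}=\mathrm{Tr}\Big[\rho\ \mathcal P\exp\Big(i\theta\int_0^1M\big(t_\beta(s)\big)\,ds\Big)\Big].$$

On $0<s<1/2$ the time $t=t_\beta(s)$ increases from $-\infty$ to 0. There $\sin\pi s=e^{\pi t/\beta}$, so

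$$\frac{ds}{dt}=\frac{\tan\pi s}{\beta}=f_\beta(t).$$

This half of the ordered exponential is therefore $U_+$. On $1/2<s<1$ the same times are traversed in reverse order with the same weight, which gives $U_-^\dagger$. This proves equation (4).

For equation (8), use the clock $t'=(\beta/\pi)\ln\mathrm{sech}(\pi t/\beta)$ on $t<0$. Then $dt'/dt=\tanh(\pi|t|/\beta)$ and $f_\beta(t')\,dt'/dt=\beta^{-1}\mathrm{sech}(\pi t/\beta)$. Evolution in $t$ under (8) is thus evolution in $t'$ under (1) with $f=f_\beta$.

**Proof of uniqueness.** Suppose $f$ satisfies equation (4) for all two-level baths. Taking $M$ proportional to the identity gives $\int f\,dt=1/2$. Let $X(t)=\int_{-\infty}^tf$. Label the points of the forward-and-backward time contour by $c$, with time $t(c)$. Put $x(c)=X(t)$ on the forward branch and $x(c)=1-X(t)$ on the backward branch. On both branches $dx=f(t)|dt|$, and

$$U_-^\dagger U_+=\mathcal P\exp\Big(i\theta\int M(t(c))\,dx\Big).$$

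We first extract a scalar identity. Take $\theta=1$, $H=\omega|1\rangle\langle1|$ and $M=\kappa|1\rangle\langle1|+\eta(|0\rangle\langle1|+|1\rangle\langle0|)$. Define

$$\Phi(\omega,\kappa)=\iint_{c>c'}e^{i\omega(t-t')+i\kappa(x-x')}\,dx\,dx'.$$

Exchanging the two branches reverses the order and sends $x$ to $1-x$, which shows that $\Phi$ is even in $\omega$. To order $\eta^2$, the diagonal elements of $U_-^\dagger U_+$ are $1-\eta^2\Phi(\omega,\kappa)$ and $e^{i\kappa}[1-\eta^2\Phi(\omega,-\kappa)]$. The coefficient of $\eta^2$ in $\mathrm{Tr}\,e^{-\beta H+iM}$ is $-\int_0^1e^{(i\kappa-\beta\omega)u}du$. Equation (4) therefore requires

$$\Phi(\omega,\kappa)+e^{i\kappa-\beta\omega}\,\Phi(\omega,-\kappa)=\int_0^1e^{(i\kappa-\beta\omega)u}\,du.$$

Combining this with the same equation at $-\omega$ gives, for $\omega\ne0$,

$$\Phi(\omega,\kappa)=\int_0^1e^{i\kappa u}\varphi_u(\omega)\,du,\qquad\varphi_u(\omega)=\frac{\sinh[\beta\omega(1-u)]}{\sinh\beta\omega}. \tag{10}$$

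Twice the real part of this identity is

$$\Big|\int e^{i\omega t+i\kappa x}\,dx\Big|^2=\int_{-1}^1e^{i\kappa u}\varphi_{|u|}(\omega)\,du. \tag{11}$$

Setting $\kappa=0$ gives equation (5).

We next show that $f\ge0$. The function $x(c)$ is absolutely continuous on each branch and has finite total variation. By the area formula, almost every value $y$ has a finite number $m(y)$ of preimages, $f\neq0$ at each of them, and $\int m(y)\,dy=2\int|f|\,dt$. The same formula shows that the integral on the left of equation (11) is the Fourier transform of

$$g_\omega(y)=\sum_{c:\,x(c)=y}\mathrm{sgn}f(t(c))\ e^{i\omega t(c)}.$$

The right side of equation (11) is $O(\kappa^{-2})$. Fourier inversion at $u=0$ and Plancherel's theorem therefore give

$$\int|g_\omega(y)|^2\,dy=\varphi_0(\omega)=1.$$

For $y\ne1/2$, distinct preimages occur at distinct times. The average of $|g_\omega(y)|^2$ over $|\omega|<\Omega$ thus tends to $m(y)$ as $\Omega\to\infty$. Fatou's lemma yields $2\int|f|\le1=2\int f$, so $f\ge0$ almost everywhere.

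It remains to determine the shape. Since $X$ is nondecreasing, we may define $t_f(s)=\inf\{t:X(t)\ge s\}$ for $0<s<1/2$, and $t_f(1-s)=t_f(s)$. Use $s=x$ as the integration variable in $\Phi$. Uniqueness of the Fourier transform in equation (10), with continuity in $u$, gives

$$\int_0^{1-u}e^{i\omega[t_f(s+u)-t_f(s)]}\,ds=\varphi_u(\omega),\qquad0<u<1.$$

By equation (4), $t_\beta$ obeys the same identity. The increments of $t_f$ and $t_\beta$ therefore have the same distribution, and hence the same finite absolute moment

$$I(u)=\int_0^{1-u}|t_f(s+u)-t_f(s)|\,ds.$$

The function $t_f$ is locally bounded away from $0$, $1/2$ and $1$, so finiteness of $I(1/4)$ makes it integrable. Monotonicity and reflection symmetry give

$$I(u)=2\int_0^{(1-u)/2}[t_f(s+u)-t_f(s)]\,ds.$$

Differentiating, we find for almost every $u$

$$I'(u)=2\Big[t_f\Big(\frac{1-u}2\Big)-t_f(u)\Big].$$

The same formula holds for $t_\beta$. The difference $d=t_f-t_\beta$ thus satisfies $d(u)=d((1-u)/2)$ almost everywhere. The iterates of the affine map $u\mapsto(1-u)/2$ approach $1/3$ alternately from both sides, and $d$ has one-sided limits there. For almost every $u$, both limits must equal $d(u)$. Hence $d$ is a constant $t_0$, and $f(t)=f_\beta(t-t_0)$ almost everywhere.

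**Proof of the bound (6).** If two Hermitian generators differ by $W(t)$, their propagators differ in norm by at most $\int\|W\|\,dt$. The area of $f_\beta$ before $-\tau$ is

$$\frac1\pi\arcsin e^{-\pi\tau/\beta}\le\frac12e^{-\pi\tau/\beta}.$$

Omitting it from both $U_+$ and $U_-$ gives the first term.

Since $f_\beta(t)\le(2\pi\beta|t|)^{-1/2}$, the area $a$ on $(-\delta,0)$ is at most $\sqrt{2\delta/(\pi\beta)}$. These two estimates bound the peak coupling as stated. We also have $\|M(t)-M\|\le|t|\,\|[H,M]\|$, and both $f_\beta$ and its mean are nondecreasing on $(-\delta,0)$. For either waveform, the propagator over this interval therefore differs from $e^{\pm i\theta aM}$ by at most $|\theta|\,\|[H,M]\|\,a\delta/2$. Two waveforms and two branches give four such contributions, whose sum is bounded by the second term.

**Proof of the bound (7).** Take $H=\omega|1\rangle\langle1|$ and $M=|0\rangle\langle1|+|1\rangle\langle0|$. Let $D(\theta)$ be the left side of equation (4) minus the right side, which for this bath is $\cosh\sqrt{\beta^2\omega^2/4-\theta^2}\,/\cosh(\beta\omega/2)$. The Dyson series shows that $D$ is entire of exponential type at most $\alpha$, and that

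$$D(\theta)=-2\theta^2\big[\,|\hat f(\omega)|^2-\hat k(\omega)\big]+O(\theta^3),\qquad\hat k(\omega)=\frac{\tanh(\beta\omega/2)}{2\beta\omega}.$$

Bernstein's inequality [20] states that an entire function of exponential type at most $\alpha$, bounded by $\epsilon$ on the real line, has derivative bounded there by $\alpha\epsilon$. Applied to $D(\theta)/\theta$, it gives

$$\big|\,|\hat f(\omega)|^2-\hat k(\omega)\big|\le\alpha\epsilon/2\quad\text{for all }\omega.$$

Now $|\hat f|^2$ is the Fourier transform of the autocorrelation of $f$, which vanishes for $|t|>\tau$. By the partial fraction expansion of $\tanh$, the function $\hat k$ is the transform of

$$k(t)=\frac1{\pi\beta}\sum_{l=1,3,5,\dots}\frac{e^{-l\pi|t|/\beta}}{l}\ \ge\ \frac{e^{-\pi|t|/\beta}}{\pi\beta}.$$

Let $v(t)$ be the symmetric triangle of height one supported on $[\tau,\tau+\beta]$. It has area $\beta/2$ and satisfies $\int|\hat v|\,d\omega/2\pi=1$. Its overlap with the autocorrelation is zero, so Parseval's formula gives

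$$\frac{\alpha\epsilon}2\ \ge\ \int v(t)k(t)\,dt\ \ge\ \frac{e^{-\pi-\pi\tau/\beta}}{2\pi}.$$

This is the bound (7).
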